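\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\title{\textbf{The Real Rank Two Boundary\\ via the Addition Map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
A theorem of Seigal and Sturmfels asserts that the algebraic boundary of the
real rank two locus has pure codimension one and lies in the union of the
tangential and edge varieties. We show that singularities force three
corrections to this statement. The corrected theorem has a short proof, by
compactness and the Inverse Function Theorem. The original statement follows
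for smooth space curves, and we also verify it for tensors.
\end{abstract}

\section{Introduction}

A real tensor can have rank two over $\CC$ without being a limit of tensors of
rank two over $\RR$. This matters for low-rank approximation \cite{SL}, and it
raises the question of where the real rank jumps. Seigal and Sturmfels
\cite{SS} studied that question for arbitrary varieties, in the setting of
Blekherman and Sinn \cite{BS}. Our aim is a simple proof of their main theorem.

Let $X \subset \PP^N$ be an irreducible variety, defined over $\RR$, with
Zariski dense real locus $X_\RR$. Write $\langle p,q \rangle$ for the line
through distinct points $p,q \in X$. Up to closure, these lines sweep out the
{\em secant variety} $\sigma(X)$, and the tangent lines at smooth points sweep
out the {\em tangential variety} $\tau(X)$. The line $\langle p,q\rangle$ is an
{\em edge} if $p$ and $q$ are smooth and their tangent spaces meet. The edges
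sweep out the {\em edge variety} $\epsilon(X)$. The real points on the lines
$\langle p,q \rangle$ with $p,q \in X_\RR$ form a set whose Euclidean closure
is the {\em real rank two locus} $\rho(X)$. Its boundary in $\sigma(X)_\RR$ is
denoted $\partial(\rho(X))$, and the Zariski closure of that boundary is
$\partial_{\rm alg}(\rho(X))$.

For non-defective $X$, it is asserted in \cite[Theorem 2.1]{SS} that
$\partial_{\rm alg}(\rho(X))$ is empty or of pure codimension one in
$\sigma(X)$, and that
\begin{equation}
\label{eq:SS}
\partial_{\rm alg}(\rho(X)) \,\subseteq\, \tau(X) \cup \epsilon(X).
\end{equation}
The argument given there, which is the only one we know of, follows all
decompositions of a point along a general path across the boundary, and
examines how they collide. This treats $\sigma(X)_\RR$ as a manifold. In fact,
{\em the assertion is false as stated}, even for smooth curves.

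Here is an example. In the space $\PP^5$ of $2 \times 3$-matrices, let $X$ be
the smooth rational curve
\begin{equation}
\label{eq:nonic}
v(t) \,\,=\,\, \begin{pmatrix} 1 & t^4 & t^8 \\ t & t^5 & t^9 \end{pmatrix}.
\end{equation}
It lies on the ruled surface $S$ of rank one matrices with rows on the conic
$Q = \{(1:r:r^2)\}$. For real $t \neq 0$, one line of $S$ contains all four
points $v(\pm t), v(\pm it)$. The real points of that line are in $\rho(X)$.
They are also limits of real points $m \in \langle v(z), v(\bar z) \rangle$,
where $z \to it$ and $z^4 \notin \RR$. The rows of such a matrix $m$ span a
line that misses $Q_\RR$. By contrast, the rows of any matrix in $\rho(X)$ lie
on a line that meets $Q_\RR$. Hence $m \notin \rho(X)$, and therefore
$S \subseteq \partial_{\rm alg}(\rho(X))$.

The irreducible surfaces $S$ and $\tau(X)$ differ, since $v'(1)$ has rank two.
Moreover, $X$ has no edges. Indeed, let $s \neq t$ in $\CC$. Take the
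polynomial $(T-s)(T^4-t^4)^2$ if $s^4 \neq t^4$, and $(T-t)(T^4-t^4)$
otherwise. It defines a hyperplane that contains the tangent line at $v(t)$
and meets the tangent line at $v(s)$ only in $v(s)$. By symmetry, these two
lines are disjoint. The tangent line at $v(\infty)$ meets no other, as one
sees from the first column. So (\ref{eq:SS}) fails. Real and conjugate secants
meet along $S$, without any collision of their endpoints.

\smallskip

This article is organized as follows. Section \ref{sec:main} states and proves
the corrected result (Theorem \ref{thm:main}). For smooth $n$-folds in
$\PP^{2n+1}$ it is exactly the statement in \cite{SS}
(Corollary \ref{cor:smooth}). Section \ref{sec:tensors} confirms that
statement for Segre and Veronese varieties. In Section \ref{sec:examples} we
show that none of our corrections can be omitted. The proof of
Theorem \ref{thm:main} is independent of the last two sections, and no result
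of \cite{SS} is used anywhere.

\section{General Varieties} \label{sec:main}

Let $X$ be as above, of dimension $n \geq 1$, and let $\hat X$ be its affine
cone. We call $X$ {\em non-defective} if ${\rm dim}(\sigma(X)) = 2n+1$, as in
\cite[equation (3)]{SS}. The embedded Zariski tangent space
$T_p(X) \subseteq \PP^N$ has dimension at least $n$, with equality if and only
if $p$ is smooth. Our tool is the {\em addition map}
$$ \alpha : \hat X \times \hat X \rightarrow \widehat{\sigma(X)},
\quad (x,y) \mapsto x+y . $$
Its differential adds tangent vectors. So, for non-zero vectors $x,y$
representing $p,q \in X$,
\begin{equation}
\label{eq:terracini}
d\alpha \hbox{ is injective at } (x,y)
\quad \Longleftrightarrow \quad T_p(X) \cap T_q(X) = \emptyset .
\end{equation}
This is the observation behind Terracini's Lemma. It also underlies the work
of Breiding and Vannieuwenhoven \cite{BV} on the stability of real
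decompositions.

Let $\Gamma$ be the closure in $X \times X \times {\rm Gr}(1,\PP^N)$ of the
set of triples $(p,q,\langle p,q\rangle)$ with $p \neq q$. This is an
irreducible projective variety of dimension $2n$. We define $\tau^*(X)$ as the
union of the lines $L$ with $(p,p,L) \in \Gamma$ for some $p$. This is the
variety of tangent stars \cite{Zak}, and it contains $X$. We define
$\epsilon^*(X)$ as the closure of the union of all lines $\langle p,q \rangle$
with $T_p(X) \cap T_q(X) \neq \emptyset$. The stars merely indicate that
singular points are allowed. If $X$ is smooth then $\tau^*(X) = \tau(X)$ and
$\epsilon^*(X) = \epsilon(X)$.

\begin{theorem} \label{thm:main}
Suppose that $X$ is non-defective, and let $D$ be the Zariski closure of
$\,\partial(\rho(X)) \setminus {\rm Sing}(\sigma(X))$. Then
\begin{equation}
\label{eq:main}
D \,\subseteq\, \tau^*(X) \cup \epsilon^*(X).
\end{equation}
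If the smooth real points are dense in $X_\RR$ for the Euclidean topology,
then every irreducible component of $D$ has codimension one in $\sigma(X)$ and
is a component of $\tau^*(X) \cup \epsilon^*(X)$.
\end{theorem}

This differs from \cite[Theorem 2.1]{SS} in three ways: the removal of
${\rm Sing}(\sigma(X))$, the stars, and the density hypothesis. The last two
change nothing when $X$ is smooth.

We use two textbook facts; see \cite{BCR} for background. First, a non-empty
open set of smooth real points on an irreducible real variety is Zariski
dense. Second, the real points of a $k$-dimensional variety form a finite
union of manifolds of dimension at most $k$. Thus, deleting them from an open
ball of dimension at least $k+2$ leaves a connected dense set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em The inclusion.} Let $u \in \rho(X)$ be a smooth point of $\sigma(X)$
outside $\tau^*(X) \cup \epsilon^*(X)$. We must show that $u$ is interior to
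$\rho(X)$. It is a limit of points on lines $\langle p_k,q_k \rangle$ with
$p_k,q_k \in X_\RR$. Since $\Gamma$ is compact, we may assume that these
triples converge to $(p,q,L)$. Then $p,q$ are real and $u \in L$. Our choice
of $u$ implies that $p,q,u$ are distinct and
$T_p(X) \cap T_q(X) = \emptyset$. Hence $u = x+y$ for non-zero real vectors
$x,y$ representing $p,q$, and $d\alpha$ is injective at $(x,y)$. The target of
$d\alpha$ has dimension $2n+2$, and its source is a direct sum of two spaces
of dimension at least $n+1$. So $x$ and $y$ are smooth, and $d\alpha$ is
bijective. By the real Inverse Function Theorem, sums of real points near $x$
and $y$ fill a neighborhood of $u$ in $\sigma(X)_\RR$. This
proves~(\ref{eq:main}).

{\em The dimension is at most $2n$.} The right hand side of (\ref{eq:main}) is
swept out by the lines in the Zariski closed subset of $\Gamma$ where $T_p(X)$
meets $T_q(X)$. That subset is proper, by (\ref{eq:terracini}), because
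$\alpha$ is a dominant map between varieties of equal dimension. It thus has
dimension at most $2n-1$, and its lines sweep out a variety of dimension at
most $2n$.

{\em The dimension is at least $2n$.} Assume the density hypothesis, and
suppose that $D$ has a component $Z$ of dimension less than $2n$. Pick
$u \in \partial(\rho(X)) \setminus {\rm Sing}(\sigma(X))$ on $Z$ and on no
other component. Let $B$ be an open $(2n+1)$-ball around $u$ in the smooth
part of $\sigma(X)_\RR$ that avoids the other components. The set
$B \setminus Z$ is connected and misses $\partial(\rho(X))$, so it is
contained in $\rho(X)$ or disjoint from it. The former would give
$B \subseteq \rho(X)$, but $u$ is a boundary point. Therefore
$\rho(X) \cap B \subseteq Z$. Now consider the pairs of smooth real points of
$\hat X$ whose sum lies in $B$. They form an open set, which is non-empty by
the density hypothesis, and hence Zariski dense in $\hat X \times \hat X$. All
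their sums lie in $Z$. This gives $\sigma(X) \subseteq Z$, a contradiction.
\end{proof}

\begin{remark} \rm
The inclusion needs only one decomposition of one point. There is no path to
select and there are no collisions to classify. The last paragraph adapts the
separation argument behind Sinn's purity lemma \cite[Lemma 2.5]{Sinn}, a
version of which is quoted in \cite{SS}.
\end{remark}

\begin{corollary} \label{cor:smooth}
Let $X$ be smooth and non-defective. If $N = 2n+1$, for instance if $X$ is a
curve in $\PP^3$, then \cite[Theorem 2.1]{SS} holds as stated. For any $N$,
the inclusion (\ref{eq:SS}) holds provided $\sigma(X)$ is normal.
\end{corollary}

\begin{proof}
If $N = 2n+1$ then $\sigma(X) = \PP^N$ is smooth. For the second claim, let
$u \in \rho(X)$ lie outside $\tau(X) \cup \epsilon(X)$. As above, $u = x+y$
and $\alpha$ is an immersion at $(x,y)$. So $\sigma(X)$ contains a complex
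manifold of dimension $2n+1$ through $u$. A normal variety has only one
analytic branch at each point. Hence $\sigma(X)$ is smooth at $u$, and
Theorem \ref{thm:main} gives $u \notin \partial(\rho(X))$.
\end{proof}

\section{Identifiability and Tensors} \label{sec:tensors}

When decompositions are unique, we can also deal with singular points of
$\sigma(X)$. A point is {\em identifiable} if it lies on $\langle p,q \rangle$
for exactly one unordered pair of distinct points $p,q \in X$. We sort real
points by whether their pair is real or conjugate, as in \cite{BB}. The
two-sided approach to a tangent line in the next proof appears for tensors in
\cite[Lemma 4.2]{SS}.

\begin{proposition} \label{prop:unique}
Let $X$ be smooth and non-defective. Suppose that
$\tau(X) \subseteq W \subsetneq \sigma(X)$, where $W$ is Zariski closed and all
points of $\sigma(X) \setminus W$ are identifiable. Then
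$$ \tau(X) \,\subseteq\, \partial_{\rm alg}(\rho(X)) \,\subseteq\, W. $$
Every point of $\rho(X)$ on a line $\langle p,\bar p \rangle$, with $p \in X$
non-real, belongs to $\partial(\rho(X))$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the closure of the set of real points on the lines
$\langle p, \bar p\rangle$, and set $U = \sigma(X)_\RR \setminus W$. The pair
of a point $u \in U$ is stable under conjugation. Since $\Gamma$ is compact
and $u \notin \tau(X)$, that pair is real if $u \in \rho(X)$, and it is
conjugate if $u \in \kappa$. So the closed sets $\rho(X)$ and $\kappa$
partition the open set $U$. Hence $\partial(\rho(X)) \subseteq W$.

As $x$ runs over a non-empty open subset of $\hat X$, the pairs $(x,\bar x)$
are Zariski dense in $\hat X \times \hat X$. Their sums cannot all lie in $W$.
Thus $\kappa \cap U$ is dense in $\kappa$, and consequently
$\rho(X) \cap \kappa \subseteq \partial(\rho(X))$.

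Finally, each real tangent line is the limit of
$\langle \gamma(t), \gamma(-t) \rangle$ as $t \to 0$, for some real analytic
arc $\gamma$ in $X$. Taking $t$ real, and then imaginary, we see that its real
points lie in $\rho(X) \cap \kappa$. Such points are Zariski dense in
$\tau(X)$.
\end{proof}

It follows that the application to tensors in \cite[Theorem 4.3]{SS} is correct.

\begin{corollary}
If $X$ is a Segre variety with $d \geq 3$ factors of positive dimension, or a
Veronese variety of degree $d \geq 3$, then
$\partial_{\rm alg}(\rho(X)) = \tau(X)$.
\end{corollary}

\begin{proof}
Let $T = a_1 \otimes \cdots \otimes a_d + b_1 \otimes \cdots \otimes b_d$,
where three of the pairs $\{a_j,b_j\}$ are linearly independent, say the first
three. Contracting the first factor of $T$ yields the pencil of matrices
spanned by $a_2 \otimes (a_3 \otimes \cdots \otimes a_d)$ and
$b_2 \otimes (b_3 \otimes \cdots \otimes b_d)$. Up to scale, these are its only
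elements of rank one. Hence $T$ determines its two summands; this is the
easiest case of Kruskal's Theorem \cite{Kru}. In particular, $X$ is
non-defective.

Every point of $\sigma(X) \setminus \tau(X)$ is a sum of two independent rank
one tensors. For the Veronese, all $d$ pairs are then independent. For the
Segre, at least three are, because
$(a_1 \otimes a_2 + b_1 \otimes b_2) \otimes a_3 \otimes \cdots \otimes a_d$
is tangent to $X$ at $a_1 \otimes b_2 \otimes a_3 \otimes \cdots \otimes a_d$.
So Proposition \ref{prop:unique} applies with $W = \tau(X)$.
\end{proof}

\section{Two Curves and a Surface} \label{sec:examples}

The curve (\ref{eq:nonic}) shows that ${\rm Sing}(\sigma(X))$ must be removed
for the inclusion to hold. Our next example shows that it must be removed for
purity as well.

\begin{example} \rm
Let $\nu(t) = (1,t,\ldots,t^7)$, and let $\pi$ be the projection from
$c = \nu(1)+\nu(-1)-\nu(i)-\nu(-i)$. The image of the rational normal curve is
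$$ X \,=\, \overline{\{(1 : t : t^2-t^6 : t^3 : t^4 : t^5 : t^7)\}}
\,\subset\, \PP^6 .$$
On the rational normal curve, an effective divisor $E$ of degree at most eight
spans a subspace $\langle E \rangle \subseteq \CC^8$ of dimension
${\rm deg}(E)$. Hence
$\langle E \rangle \cap \langle F \rangle = \langle \min(E,F) \rangle$ for
divisors of degree at most four. Among those, only $E_0 = \{\pm 1, \pm i\}$
has $c$ in its span, so $\pi$ is injective on all the other spans. It follows
that $X$ is smooth. It also follows that the lines $\pi \langle E \rangle$ and
$\pi \langle F \rangle$, for distinct divisors of degree two, meet outside $X$
only if $E+F = E_0$.

Thus Proposition \ref{prop:unique} applies, with $W$ the union of $\tau(X)$
and three points. One of them is
$$ u \,=\, \pi\bigl(\nu(1)+\nu(-1)\bigr) \,=\, \pi\bigl(\nu(i)+\nu(-i)\bigr)
\,=\, (1:0:0:0:1:0:0). $$
This point is not on $X$, hence not on $\tau(X)$. It lies in
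$\partial(\rho(X))$ by Proposition \ref{prop:unique}. So
$\partial_{\rm alg}(\rho(X))$ has the component $\{u\}$, of codimension three
in $\sigma(X)$.
\end{example}

The stars in (\ref{eq:main}) cannot be dropped, even when $\sigma(X)$ is smooth.

\begin{example} \rm
Let $X$ be the cuspidal quartic $v(t) = (1,t^2,t^3,t^4)$ in
$\sigma(X) = \PP^3$, with coordinates $(x_0:x_2:x_3:x_4)$. At
$\lambda v(s) + \mu v(t)$, the quadrics $A = x_0x_4-x_2^2$ and
$B = x_2x_4-x_3^2$ take the values
$$ A \,=\, \lambda \mu \,(s^2-t^2)^2 \qquad \hbox{and} \qquad
B \,=\, \lambda \mu \,s^2t^2(s-t)^2 . $$
Hence $AB \geq 0$ on $\rho(X)$. At real points with $s=0$ and
$\lambda \mu t \neq 0$, the product $AB$ changes sign as we vary $x_3$. So the
cone $\{B=0\}$ lies in $\partial_{\rm alg}(\rho(X))$. This cone is not
$\tau(X)$, since $B(v'(t)) = -t^4$.

Plane sections of $X$ are polynomials of degree at most four with no linear
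term. The plane spanned by the two tangent lines of an edge gives
$(T-s)^2(T-t)^2$ with $st \neq 0$, or $(T-s)^2$ with $s \neq 0$ if
$t = \infty$. The second case is impossible, and the first forces $s+t=0$.
Thus $\epsilon(X) \subseteq \{A=0\}$, and (\ref{eq:SS}) fails. The cone
$\{B=0\}$ consists of lines through the cusp, and it does lie in
$\epsilon^*(X)$. For edge surfaces of singular curves see \cite[\S 5]{RS}.
\end{example}

Our last example shows that purity requires the density hypothesis.

\begin{example} \rm
Let $Y \subset \PP^6$ be the smooth scroll of $3 \times 3$-matrices
$(1,t,t^2)^T (a,b,bt)$. Their columns trace a conic $Q$, and the columns of a
matrix in $\tau(Y)$ lie on a tangent line of $Q$. Suppose that $m = q_1+q_2$
has rank two, where $q_1,q_2 \in \hat Y$. Its columns span a proper secant of
$Q$. Hence $m \notin \tau(Y)$, and $m$ determines $\{q_1,q_2\}$, so
${\rm dim}(\sigma(Y)) = 5$. Also, the tangent spaces $T_1,T_2$ of $\hat Y$ at
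$q_1,q_2$ satisfy $T_1 \cap T_2 = 0$. Indeed, left multiplication by the
equation of that secant maps $T_j$ to the row space of $q_j$, and the matrices
in $T_j$ that it kills have their columns in the column space of $q_j$.

Let $z,y \in \hat Y$ be given by $(t,a,b) = (i,0,1)$ and $(0,1,0)$. Let $\pi$
be the projection from $c = z + \bar z$, and set $X = \pi(Y) \subset \PP^5$.
No secant or tangent line other than $\langle z, \bar z\rangle$ contains $c$.
So the only singular point of $X$ is $o = \pi(z) = \pi(\bar z)$, and it is
isolated in $X_\RR = \pi(Y_\RR) \cup \{o\}$. Let $C$ be the three-dimensional
cone over $X$ with vertex $o$.

The polynomial $f_m(\lambda) = \det(m + \lambda c)$ has degree at most two,
and its discriminant $\Delta$ depends only on $\pi(m)$. For
$w = y + i(z - \bar z)$ we find $f_w(\lambda) = -4(\lambda^2+1)$. Thus
$u = \pi(w)$ has exactly two preimages in $\sigma(Y)$, namely $y+2iz$ and
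$y-2i\bar z$. Both have rank two. This shows that $\sigma(X) = \PP^5$ and
$u \notin \tau(X)$. Next, if $m = q_1+q_2$ and $\pi(q_1),\pi(q_2)$ define an
edge, then ${\rm rank}(m) \leq 1$ or $c \in T_1+T_2$. Either way,
$f_m(0) = f_m'(0) = 0$. So $\Delta$ vanishes on $\epsilon(X)$, whereas
$\Delta(u) < 0$.

On a line through two points of $\pi(Y_\RR)$, the polynomial $f_m$ has a real
root, so $\Delta \geq 0$. Near $u$, the locus $\rho(X)$ is therefore contained
in $C$. As $u$ lies on $\langle o, \pi(y) \rangle$, it is in
$\partial(\rho(X))$. Since $o$ is isolated in $X_\RR$, the proof of
(\ref{eq:main}) gives
$\partial(\rho(X)) \subseteq \tau(X) \cup \epsilon(X) \cup C$. Hence any
component of $\partial_{\rm alg}(\rho(X))$ through $u$ lies in $C$, and it has
codimension at least two in $\sigma(X)$.
\end{example}

\end{document}
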